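\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, hyperref, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bi{{\mathbf i}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\hT{\widehat{T}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Fl{{\rm Fl}}
\newcommand\Hom{{\rm Hom}}
\newcommand\II{{\rm II}}
\newcommand\Proj{{\rm Proj}}
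\numberwithin{equation}{section}

\title[Recognition of flag varieties]{Minimal rational curves and the recognition of flag varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every flag variety of Picard number one and of type A, D or E is determined by its variety of minimal rational tangents at a general point, in every characteristic. More generally, a smooth projective variety of Picard number one with the same minimal rational tangents, whatever its dimension, is an invariant-theoretic quotient of the flag variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y = G/P$, where $G$ is a simple algebraic group and $P$ the maximal parabolic subgroup associated with a long simple root. The tangent directions of the lines through a point of $Y$ form a homogeneous projective variety $Z$. Over the complex numbers, $Z$ determines $Y$: if a Fano manifold of Picard number one has the dimension of $Y$, and its variety of minimal rational tangents at a general point is projectively equivalent to $Z$, then it is isomorphic to $Y$. This recognition theorem is due to Mok for Hermitian symmetric spaces and homogeneous contact manifolds, and to Hong and Hwang in general (see \cite{Mok, HH}). It is the model for a long series of results on isotrivial varieties of minimal rational tangents; see \cite{Hwang, Liu} for recent accounts.

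The proofs belong to differential geometry. One constructs a Cartan connection, shows that its curvature vanishes, and extends the resulting local isomorphism by the Cartan-Fubini theorem of \cite{HM01}. In positive characteristic, where flat connections need not integrate, much less is available. Gutt obtained an extension theorem, and the rigidity of cominuscule varieties in large characteristics (see \cite{Gutt}). Brion and Kannan described $Z$ in all characteristics in \cite{BK}; they also pointed out that the general theory of minimal rational curves had remained confined to $\bC$.

In this paper, we prove the recognition theorem for all simply-laced groups and all their maximal parabolic subgroups, with no restriction on the characteristic. It follows from a structure result which makes no assumption on the dimension. Let $X$ be a smooth projective variety of Picard number one, with a minimal family whose members through a general point form a scheme identified with $Z$ by the tangent map. Here $Z$ may span a proper subspace, and may even be projected from a center that avoids its third secant variety. Then there exist a subgroup scheme $\Gamma \subset \Aut(Y)$ and an integer $d>0$ such that
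\[ X \simeq \Proj \bigoplus_{m \geq 0} H^0(Y, \cO_Y(dm))^{\Gamma}. \]
Moreover, $\dim(X) \leq \dim(Y)$, with equality only if $X \simeq Y$ (Theorem \ref{thm:main}). There is a birational version for any Picard number (Theorem \ref{thm:quotient}). Non-trivial quotients do occur, already over $\bC$: we exhibit a Fano manifold of dimension $37$ having the minimal rational tangents of an orthogonal Grassmannian of dimension $40$ (Example \ref{ex:orthogonal}).

Our starting point is an idea of Occhetta, Sol\'a Conde and Wi\'sniewski (see \cite{OSW}). They pass from the universal family of curves to its bundle of complete flags, and then use the characterization of $G/B$ by its $\bP^1$-fibrations. The latter was obtained via Bott-Samelson varieties in \cite{OSWW}, and extended to any base by Grojnowski and Shepherd-Barron in \cite{GS}. This requires a proper family of curves, homogeneous at \emph{every} point of $X$. In our setting, the flag bundle only exists over an open subset whose complement may contain divisors. The associated Bott-Samelson varieties are not complete, and their cohomology is of no use. We rely instead on the birational maps between them given by braid relations. The outcome is a birational counterpart of the local approach to buildings of Tits (see \cite{Tits}), in which $G$ appears through the transition formulae of Lusztig (see \cite{Lusztig}).

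In \S \ref{subsec:flag} and \S \ref{subsec:modelled}, we gather facts on lines in flag varieties and state our assumption precisely. We construct projective planes in $X$ in \S \ref{subsec:planes}, and show that transport of flags around a triangle in such a plane is trivial. This uses Mok's parallel transport of the second fundamental form, and plays the part of the vanishing of curvature. Section \ref{sec:bott} deals with an arbitrary variety equipped with open $\bP^1$-fibrations that satisfy braid relations; we show that it is dominated by $G/B$ in an essentially unique way. The main results are derived in Section \ref{sec:structure}.

Our arguments do not cover groups that are not simply-laced; for these, one would need quadrics and hexagons of type ${\rm G}_2$ in addition to planes. We also leave open the classification of the subgroup schemes $\Gamma$ that yield smooth quotients.

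\medskip

\noindent
{\bf Notation and conventions.}
We work over an algebraically closed field $k$. Varieties are integral, and points are closed unless stated otherwise. Bundles with fiber a flag variety are locally trivial for the \'etale topology. By an \emph{Artin algebra}, we mean a finite-dimensional local $k$-algebra.

The group $G$ is simple, adjoint and simply-laced, with Borel subgroup $B$, Weyl group $W$ and set of simple roots $S$. For $J \subset S$, we denote by $P_J \supset B$ the parabolic subgroup, by $w_J$ the longest element of its Weyl group, and we set $\Fl_J := P_J/B$, $w_0 := w_S$. For $i \in J$, the fibers of $\Fl_J \to P_J/P_i$ are called \emph{$i$-lines}. We write $i^{\perp}$ for the set of simple roots orthogonal to $i$. Finally, we fix $\alpha \in S$, and we set $I := S \setminus \{ \alpha \}$ and $Y := G/P_I$.

\section{Lines and planes}
\label{sec:lines}

\subsection{Lines on flag varieties}
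\label{subsec:flag}

Let $H$ be a simply-laced adjoint semi-simple group, acting faithfully on $V = H/Q$, where $Q$ is a reduced parabolic subgroup. By results of Demazure (see \cite[Thms.~1, 2]{Demazure}), the group scheme $\Aut(V)$ is the semi-direct product of $H$ with the group of diagram automorphisms that preserve $Q$, and $H^1(V,T_V) = 0$. So a smooth projective morphism with fibers isomorphic to $V$ is \'etale locally trivial. For any finite disjoint union $V$ of such flag varieties, we denote by $\cB(V)$ the variety of Borel subgroups of $\Aut^0(V)$. This construction makes sense in families.

\begin{lemma}\label{lem:liouville}
Let $\Fl$ be the complete flag variety of $H$, let $A$ be an Artin algebra, and let $\sigma$ be an $A$-morphism from a dense open subscheme of $\Fl_A$ to $\Fl_A$. Assume that for each simple root $i$, the map $\sigma$ extends over a dense open subscheme of $(H/P_i)_A$ to a map of $\bP^1$-bundles, taking $i$-lines isomorphically to $i$-lines. Then $\sigma \in H(A)$.
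\end{lemma}

\begin{proof}
The domain of $\sigma$ contains a general $i$-line for each $i$. So its complement has codimension at least $2$.

Let $A = k$. The closure of the image of $\sigma$ is a union of $i$-lines for each $i$, and hence $\sigma$ is dominant. For a very ample line bundle $\cL$, we have $\sigma^* \cL \simeq \cL$ by comparing degrees on lines. Thus, $\sigma^*$ is an injective endomorphism of $H^0(\Fl,\cL)$, and $\sigma$ is an automorphism. It preserves the types of lines, so it lies in $H(k)$.

In general, we use induction on the length of $A$. As $H$ is smooth, we may assume that $\sigma$ is the identity modulo an ideal of length one. Then $\sigma$ is given by a vector field on its domain. This field extends to $\Fl$, and hence lies in the Lie algebra of $H$.
\end{proof}

Let $Z$ be the variety of lines through the base point of $Y$. By \cite[Prop.~3.3, Rem.~3.4]{BK}, we have $Z = P_I/P_{\alpha^{\perp}}$, and the tangent map embeds $Z$ as the closed orbit in $\bP(D)$, where $D$ is a minuscule submodule of the tangent space. Let $N$ be the set of neighbors of $\alpha$ in the Dynkin diagram. Each connected component of $I$ contains exactly one element of $N$. Therefore, $\cB(Z) = \Fl_I$, and
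\begin{equation}\label{eqn:segre}
Z = \prod_{\beta \in N} Z_{\beta} \subset \bP(D)
\end{equation}
is a Segre product of minuscule varieties in their minimal embeddings.

A line in $Z$ varies in only one factor $Z_{\beta}$; we call $\beta$ its \emph{type}. By the same result applied to each factor, the lines through $z \in Z$ form a disjoint union of flag varieties
\[ \cV_z = \coprod_{\beta \in N} \cV_{z,\beta} \subset \bP(T_z Z), \qquad \cV_{z,\beta} \subset \bP(T_z Z_{\beta}). \]
The group $\Aut^0(\cV_z)$ has type $\alpha^{\perp}$, and the fiber of $\cB(Z) \to Z$ at $z$ is $\cB(\cV_z)$.

We iterate once more. For $\ell \in \cV_{z,\beta}$, let $\cW_{z,\ell}$ be the disjoint union of the $\cV_{z,\gamma}$ ($\gamma \neq \beta$) and of the variety of lines in $\cV_{z,\beta}$ through the point $\ell$. Then the fiber of $\cB(\cV_z) \to \cV_{z,\beta}$ at $\ell$ is $\cB(\cW_{z,\ell}) \simeq \Fl_K$, where $K := \alpha^{\perp} \cap \beta^{\perp}$.

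The variety $\cW_{z,\ell}$ does not depend on the point $z \in \ell$. Indeed, $\cV_{z,\gamma}$ only depends on the image of $z$ in $Z_{\gamma}$, and the lines in $\cV_{z,\beta}$ through $\ell$ correspond to the planes in $Z$ that contain $\ell$. We call this identification the \emph{transport along} $\ell$. The flags lying over the pairs $(z,\ell)$ with $\ell$ fixed form a copy of $\Fl_{K \cup \{\beta\}} = \ell \times \Fl_K$, and \emph{its $\beta$-lines are the sections over $\ell$ which are invariant under transport}. To see this, take for $\ell$ the Schubert line. The $\beta$-lines are the orbits of the subgroup $G_{\beta}$ generated by the root subgroups $U_{\pm \beta}$. This group acts trivially on the $Z_{\gamma}$. It also acts trivially on the planes containing $\ell$, since one of its Borel subgroups lies in the radical of $P_K$.

\begin{example}
Let $G$ have type ${\rm E}_8$ and let $\alpha$ be the trivalent node. Then $\dim(Y) = 106$, whereas $Z = \bP^1 \times \bP^2 \times \bP^4 \subset \bP^{29}$. Also, $\cV_z = \bP^0 \sqcup \bP^1 \sqcup \bP^3$.
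\end{example}

Let $\sigma_3(Z) \subset D$ be the closure of the set of sums of three vectors of the cone over $Z$. A linear map $D \to V$ is \emph{admissible} if its kernel meets $\sigma_3(Z)$ only at $0$. Such a map embeds $Z$ in $\bP(V)$; the main example is an injective map. We denote by $\hT_z Z \subset V$ the affine tangent space, and by $\II$ the bilinear second fundamental form, i.e., the differential of $z \mapsto \hT_z Z$.

\begin{lemma}\label{lem:segre}
Embed $Z$ by an admissible map. Let $\ell,\ell'$ be lines of distinct types through $z$, with tangent vectors $n,n'$.
\begin{enumerate}
\item[{\rm (i)}] The quadric $\Sigma = \ell \times \ell' \subset Z$ spans a subspace $E \subset V$ of dimension $4$, and $E \cap \hT_{z'} Z = \hT_{z'} \Sigma$ for all $z' \in \Sigma$.
\item[{\rm (ii)}] The kernels of $\II(n,-)$ and $\II(n',-)$ meet trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
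When $V = D$, both assertions follow from (\ref{eqn:segre}): for $n$ tangent to $Z_{\beta}$ and $v$ tangent to another factor, we have $\II(n,v) = n \otimes v$, so that the kernel of $\II(n,-)$ is contained in $T_z Z_{\beta}$.

It remains to check that an admissible map is injective on the subspace of $D$ spanned by $\hT_z Z$ and the image of $\II(n,-)$; note that this subspace contains $E$. Its vectors are limits of sums $v + v'$, where $v \in \hT_z Z$, $v' \in \hT_{z'} Z$ and $z' \in \ell$. Choose arcs $z(\varepsilon)$, $z'(\varepsilon)$ in the cone over $Z$ with velocities $v,v'$. Then $v + v'$ is the limit of $(z(\varepsilon) + z'(\varepsilon) - (z(0) + z'(0)))/\varepsilon$, and hence lies in $\sigma_3(Z)$ (compare \cite{BL}).
\end{proof}

\subsection{Families modelled on a flag variety}
\label{subsec:modelled}

Let $X$ be a smooth projective variety, and $\cK$ a family of rational curves on $X$, i.e., a component of the normal scheme ${\rm RatCurves}(X)$ of \cite[II.2]{Kollar}. We have the universal $\bP^1$-bundle $\rho : \cU \to \cK$ and the evaluation map $\mu : \cU \to X$, with scheme-theoretic fibers $\cU_x$.

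\begin{definition}\label{def:modelled}
The family $\cK$ is \emph{modelled on $Y$} if the following holds for all $x$ in a dense open subset $X^0 \subset X$. The curves of $\cU_x$ are immersed at their marked point, and there is an isomorphism $Z \simeq \cU_x$ under which the tangent map $\tau_x : \cU_x \to \bP(T_x X)$ is induced by an admissible linear map $D \to T_x X$.
\end{definition}

Such a family is minimal, since $\cU_x$ is projective. For any minimal family in characteristic $0$ and general $x$, the map $\tau_x$ is the normalization of the variety of minimal rational tangents (see \cite[Thm.~3.4]{Kebekus} and \cite[Thm.~1]{HM04}). So our assumption then just says that this variety is an admissible image of $Z$. In positive characteristic, $\cU_x$ may be non-reduced (see \cite[Rem.~2.2]{BK}), and the assumption includes its scheme structure.

From now on, $\cK$ is modelled on $Y$. Shrinking $X^0$, we may assume that $\cU^0 := \mu^{-1}(X^0)$ is smooth and projective over $X^0$. We set $\cK^0 := \rho(\cU^0)$ and $\overline{\cU} := \rho^{-1}(\cK^0)$. We identify each $C \in \cK^0$ with its fiber in $\overline{\cU}$, and put $C^0 := C \cap \cU^0$. In general, $C^0 \neq C$. For $y \in C$, we write $T_y X$ and $\cU_y$ instead of $T_{\mu(y)} X$ and $\cU_{\mu(y)}$.

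\begin{lemma}\label{lem:standard}
Let $r := \dim(Z)$. For any $C \in \cK^0$, we have
\[ T_X \vert_C \simeq \cO(2) \oplus \cO(1)^{r} \oplus \cO^{\dim(X) - r - 1}, \]
where $\cO(2) = T_C$. In particular, $C$ is free and immersed, and $-K_X \cdot C = r+2$.
\end{lemma}

\begin{proof}
Choose $x \in C^0$. As $\mu$ is smooth at $x$, the bundle $T_X \vert_C$ is generated by its global sections at $x$, and hence everywhere. The tangent space of $\cU_x$ at $C$ is then $H^0(T_X \vert_C(-x))/H^0(T_C(-x))$, and the kernel of $d\tau_x$ is $H^0(T_X \vert_C(-2x))/H^0(T_C(-2x))$. This kernel vanishes, which yields the assertion.
\end{proof}

Let $T^+_C := \cO(2) \oplus \cO(1)^r$ and $\cN_C := T^+_C/T_C$. For \emph{every} $y \in C$, the scheme $\cU_y$ is smooth at $C$ with tangent space $\Hom(T_C,\cN_C)_y$. Moreover, $\tau_y$ is unramified there, with affine tangent space $T^+_{C,y}$. The projectivized tangent spaces of the $\cU_y$ at $C$ are thus all identified with the projective space $\bP_C$ of subbundles $\cO(1) \subset \cN_C$. Differentiating $T^+$ along the fibers of $\mu$, we obtain a map of bundles on $C$,
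\begin{equation}\label{eqn:second}
\II : \Hom(T_C,\cN_C) \otimes \cN_C \longrightarrow T_X \vert_C / T^+_C,
\end{equation}
whose value at $y$ is the second fundamental form of $\tau_y$. Both bundles are trivial, so that \emph{$\II$ is constant along $C$}. This observation is due to Mok (see \cite{Mok}).

\subsection{Planes}
\label{subsec:planes}

\begin{lemma}\label{lem:linear}
Let $x \in X^0$, and let $\Lambda \subset \cU_x$ be a linear subspace of dimension $m-1$. Then there is a finite morphism $\nu : \bP^m \to X$ which identifies the curves of $\Lambda$ with the lines through a point. Every line that meets $\nu^{-1}(X^0)$ is a member of $\cK^0$. For any $y \in \nu^{-1}(X^0)$, the lines through $y$ form a linear subspace of $\cU_{\nu(y)}$.
\end{lemma}

\begin{proof}
The pull-back of $\rho$ to $\Lambda$ has a section with normal bundle $\tau_x^* \cO(-1) = \cO_{\Lambda}(-1)$. Since $H^1(\Lambda,\cO(1)) = 0$, this $\bP^1$-bundle is the blow-up of $\bP^m$ at a point. The section is contracted by $\mu$; this yields $\nu$, which is non-constant and hence finite.

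The lines on which $\nu$ is birational and free form a non-empty open subset of the Grassmannian, so they all belong to $\cK$. Let $L$ be any line through $y \in \nu^{-1}(X^0)$. Then $(L,y)$ is a limit of pointed lines of that kind. As $\cU^0$ is proper over $X^0$, the cycle $\nu_* L$ is that of a member of $\cK^0$. In particular, it is integral, so that $\nu \vert_L$ is the normalization of this member. We obtain a morphism $\bP^{m-1} \to \cU_{\nu(y)}$. It pulls back $\cO(1)$, the cotangent line at the marked point, to $\cO(1)$; so it is a linear embedding.
\end{proof}

For $m = 2$, we say that $\nu$ is a \emph{plane}. A plane $\Pi$ containing $C \in \cK^0$ defines a point $n_{\Pi,C} \in \bP_C$, the normal bundle of $C$ in $\Pi$. At each $y \in C$, this is the tangent direction of the pencil of lines of $\Pi$ through $y$. By Lemma \ref{lem:linear}, it follows that the variety of lines in $\cU_y$ through $C$, viewed in $\bP_C$, is independent of $y \in C^0$. We denote it by $\cV_C$. By descent along the smooth morphism $\cU^0 \to \cK^0$, these varieties form a smooth projective family $\cV \to \cK^0$.

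Now fix a plane $\Pi$. Let $\Pi^0 := \nu^{-1}(X^0)$, and let $\Pi^*$ be the set of lines that meet $\Pi^0$. This is the complement of a finite subset of the dual plane. For $C \in \Pi^*$, the pair $(\cV_C, n_{\Pi,C})$ defines a variety $\cW_C$ as in \S \ref{subsec:flag}. We obtain a smooth projective family $\cW \to \Pi^*$. For $y \in \Pi^0$, the pencil $y^* \subset \Pi^*$ is a line in $\cU_{\nu(y)}$, and transport along this line trivializes $\cW$ over $y^*$.

\begin{proposition}\label{prop:flat}
Transport around any triangle with vertices in $\Pi^0$ is the identity.
\end{proposition}

\begin{proof}
Fix $C \in \Pi^*$ and $w \in \cW_C$. Transporting $w$ along the pencils $y^*$, $y \in C^0$, we get a rational section $s$ of $\cW$. It is regular outside finitely many lines through the point $C$ of the dual plane. We claim that \emph{$s$ is regular at $C$}.

Assume this for the moment. Then $s$ is regular outside a finite set. So the pull-back under $s$ of the relative anticanonical bundle of $\cW$ extends to some $\cO(e)$. For general $y \in C$, the section $s$ is constant over $y^*$; thus, $e = 0$. As the fibers of $\cW$ are Fano, it follows that $s$ is constant over $y^*$ for general $y \in \Pi$. This is the assertion for a general triangle with side $C$, and the remaining triangles follow by continuity.

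We now prove the claim. Assume first that $w$ is a line in $\cV_C$ through $n_{\Pi,C}$. For $x \in C^0$, it corresponds to a plane in $\cU_x$ containing $x^*$, and hence to some $\bP^3 \supset \Pi$ as in Lemma \ref{lem:linear}. For each $C' \in \Pi^*$, the planes of this $\bP^3$ that contain $C'$ form a line in $\cV_{C'}$. This defines a regular section of $\cW$. It is invariant under transport, and therefore equals $s$.

Otherwise, $w = n_{\Pi',C}$ for a plane $\Pi'$ of another type. For $y \in C^0$, the pencils through $y$ in $\Pi$ and $\Pi'$ generate a quadric $\Sigma_y \subset \cU_y$, with linear span $E_y \subset T_y X$. These spaces extend to a subbundle $E \subset T_X \vert_C$ of rank $4$, containing $T_{\Pi} \vert_C$ and $T_{\Pi'} \vert_C$. The blow-up of $\Pi^*$ at $C$ consists of the pairs $(y,C')$ such that $y \in C \cap C'$. On this surface, we consider the map of vector bundles
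\[ u : E_y/T_y \Pi \longrightarrow T_y X/T^+_{C',y}. \]
By Lemma \ref{lem:segre} (i), it has rank $1$ when $y \in C^0$. So it has rank at most $1$ everywhere.

Suppose that $u$ vanishes at a point $(y,C)$ of the exceptional curve, i.e., $E_y \subset T^+_{C,y}$. Then the derivative of $u$ along the pencil through $y$ has rank at most $1$ as well. This derivative is $\II(n_{\Pi,C},-)$. Hence the kernel of $\II(n_{\Pi,C},-)$ meets the $3$-dimensional space $E_y/T_y C$ in dimension at least $2$. By symmetry, so does the kernel of $\II(n_{\Pi',C},-)$. Thus, both kernels have a non-zero intersection at $y$. As (\ref{eqn:second}) is constant, the same holds at the points of $C^0$. This contradicts Lemma \ref{lem:segre} (ii).

Therefore, $\ker(u)$ is a line subbundle of $T^+/T_{\Pi}$ near the exceptional curve. For $y \in C^0$, it is the image of $s(C')$ under the projection of $\bP_{C'}$ from $n_{\Pi,C'}$. This projection embeds the union of those components of $\cV_{C'}$ that do not contain its center, since the center lies outside their span. So $s$ is regular near the exceptional curve. It equals $w$ on that curve, and hence descends to a section which is regular at $C$.
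\end{proof}

As a consequence, transport through a general auxiliary line gives a canonical isomorphism $\cW_C \simeq \cW_{C'}$ for all $C,C' \in \Pi^*$. It depends algebraically on $(\Pi,C,C')$, and agrees with transport along each pencil $y^*$, $y \in \Pi^0$.

\section{Open Bott-Samelson varieties}
\label{sec:bott}

\subsection{Galleries}
\label{subsec:galleries}

In this section, $F$ is a smooth quasi-projective variety equipped with the following data.

\begin{enumerate}
\item[(C1)] For each $i \in S$, a surjective morphism $\pi_i : F \to F_i$, which is the restriction of a $\bP^1$-bundle $\overline{F}_i \to F_i$ to an open subset. Its fibers are called $i$-lines.

\item[(C2)] For each pair $J \subset S$, an $\Fl_J$-bundle $R^J \to F$ with a section $o$ and with lines labelled by $J$, an open neighborhood $R^{J,0}$ of this section, and a morphism $\nu : R^{J,0} \to F$ such that $\nu \circ o = {\rm id}$. We require that $\nu$ restricts to an open immersion of each $i$-line of $R^{J,0}$ into an $i$-line of $F$, for $i \in J$. We also require that for any $a \in F$ and $b \in R^{J,0}_a$, there is a label-preserving isomorphism $R^J_a \simeq R^J_{\nu(b)}$ which takes $b$ to $o$ and commutes with $\nu$.
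\end{enumerate}

The $R^J_a$ are called the \emph{residues}. The basic example is $G/B$, with residues the fibers of $G/B \to G/P_J$.

For any word $\bi = (i_1,\ldots,i_m)$ in $S$, we define the variety of \emph{galleries}
\[ F(\bi) := \{ (a_0,\ldots,a_m) \in F^{m+1} ~\vert~ \pi_{i_t}(a_{t-1}) = \pi_{i_t}(a_t) \text{ for } 1 \leq t \leq m \}. \]
The \emph{origin} $a_0$ yields a smooth morphism to $F$, with irreducible fibers $F_a(\bi)$ of dimension $m$. We denote the \emph{end} $a_m$ by $e$, and call $a_1$ the \emph{first step}. The divisor $D_t := \{ a_{t-1} = a_t \}$ is the variety of galleries for the word with its $t$-th letter omitted. When $F = G/B$, the $F_a(\bi)$ are the usual Bott-Samelson varieties.

Let $J$ be a pair, and $\bi$ a reduced word for $w_J$. The galleries in $R^{J,0}$ with origin $o$ form an open subset of $F(\bi)$ containing the constant galleries. This subset is mapped birationally to $R^J$ by its end. Comparing both reduced words for $w_J$, we obtain a birational map between their varieties of galleries, which preserves origin and end. Applying it to a segment of a longer word, we associate a birational map with every braid move. Recall that any two reduced words for an element of $W$ are connected by braid moves.

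We make two further assumptions.

\begin{enumerate}
\item[(C3)] If $\vert J \vert = 3$ and $\bi$ is a reduced word for $w_J$, then $(a_0,e) : F(\bi) \to F \times F$ is generically finite over its image.
\item[(C4)] Every rational function on $F$ which is constant on general $i$-lines, for all $i \in S$, is constant.
\end{enumerate}

\begin{lemma}\label{lem:coherence}
Let $\bi$ be a reduced word for $w \in W$. Then every sequence of braid moves from $\bi$ to itself induces the identity of $F(\bi)$.
\end{lemma}

\begin{proof}
We use induction on $m = \ell(w)$, and first reduce to rank three as in \cite{Tits}. By induction, the moves that do not involve the last letter identify canonically all the $F(\bi)$ with a given last letter $i$. Call the result $F^i$. Let $i \neq j$ be possible last letters. Then $w$ has a reduced word ending with one for $w_{\{i,j\}}$. The braid move on this segment gives a map $c_{ij} : F^j \dashrightarrow F^i$. It is independent of the rest of the word, since moves on disjoint segments commute; also, $c_{ji} = c_{ij}^{-1}$. It remains to show that $c_{ij} c_{jl} c_{li} = {\rm id}$ for distinct last letters $i,j,l$. Let $J := \{i,j,l\}$. Then $w$ has a reduced word ending with one for $w_J$, and the composition is realized by moves inside this segment. So we may assume that $w = w_J$.

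Let $\theta$ be the birational automorphism of $F(\bi)$ under consideration. We check that $\theta$ is defined at a general point of $D_m$, and is the identity there. Consider one braid move, and a divisor $D_t$ such that omitting the $t$-th letter leaves a reduced word. If $t$ lies outside the segment, then the move is defined at a general point of $D_t$, and restricts to a braid move of the shorter word. Otherwise, $t$ is the first or the last position of the segment. Both Bott-Samelson resolutions of a flag variety of rank two are isomorphisms over the Schubert cells of codimension one. So the move is again defined at a general point of $D_t$. It maps $D_t$ to the divisor at the other extremity of the segment, and is the identity on the shorter galleries. In all cases, the element of $W$ represented by the shorter word is unchanged. This element determines the omitted position. Hence $\theta$ maps $D_m$ to itself by a sequence of braid moves, which is the identity by induction.

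Write $\bi = (\bi',i)$, and let $q : F(\bi) \to F(\bi')$ be the projection; $D_m$ is a section of $q$. The map in (C3) is a base change of $\kappa := (a_0, \pi_i \circ e) : F(\bi') \to F \times F_i$, so that $\kappa$ is generically finite over its image. Since $\theta$ preserves origin and end, we have $\kappa q \theta = \kappa q$. Thus, $q\theta$ is constant on a general fiber of $q$. Evaluating on $D_m$, we get $q \theta = q$. As $e \theta = e$, we conclude that $\theta = {\rm id}$.
\end{proof}

We may therefore write $F(w)$ instead of $F(\bi)$. This variety is well defined up to a canonical birational isomorphism, and so is $F_a(w)$ for general $a$.

\begin{lemma}\label{lem:dominant}
For general $a \in F$, the map $e : F_a(w_0) \dashrightarrow F$ is dominant.
\end{lemma}

\begin{proof}
Let $\Lambda \subset F \times F$ be the closure of the image of $F(w_0)$. For each $i$, some reduced word for $w_0$ begins with $i$. So $\Lambda$ is the pull-back of a subvariety of $F_i \times F$. The closures of the fibers $\Lambda_a$ in a projective completion of $F$ define a rational map from $F$ to a Hilbert scheme, which factors through each $\pi_i$. By (C4), this map is constant. As $a \in \Lambda_a$, we get $\Lambda_a = F$.
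\end{proof}

\begin{lemma}\label{lem:projection}
Let $u \in W$ and $i,i' \in S$ satisfy $u(i) = i'$, and let $w := u s_i = s_{i'} u$. Then the first step of type $i'$ maps a general fiber of $F(w) \dashrightarrow F(u)$ birationally to the $i'$-line through the origin. The point of this fiber where the last step is trivial goes to the origin.
\end{lemma}

\begin{proof}
This is clear if $u = 1$, or if $u$ is a simple reflection commuting with $s_i$. Next, let $w = w_J$, where $J$ has type ${\rm A}_2$. Then the residue is the variety of flags in a plane. Up to duality, the map sends the points of a general line $L$ to the lines joining them to the point $p_0$ of the base flag $(p_0,L_0)$. This is an isomorphism, which takes $L \cap L_0$ to $L_0$.

In general, we use induction on $\ell(u)$, via a factorization due to Deodhar (see \cite{Deodhar}). Choose any $j \in S$ such that $u(j) < 0$, and let $J := \{i,j\}$. Then $w(i)$ and $w(j)$ are negative, so that $w = u' w_J$ with lengths adding. Let $i'' := - w_J(i) \in J$. Then $u'(i'') = i'$ and $\ell(u') < \ell(u)$. By Lemma \ref{lem:coherence}, the first step factors through
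\begin{equation}\label{eqn:factor}
F(w) = F(u' w_J) \dashrightarrow F(u' s_{i''}).
\end{equation}
By the case of rank two, (\ref{eqn:factor}) takes our fiber birationally to a general fiber of $F(u' s_{i''}) \dashrightarrow F(u')$, and preserves the distinguished points. We conclude by induction.
\end{proof}

\subsection{Coverings by the flag variety}
\label{subsec:coverings}

A \emph{covering} is a dominant rational map $\varphi : G/B \dashrightarrow F$ which takes a general $i$-line birationally to an $i$-line for each $i$, and such that the induced maps on galleries commute with braid moves. The first condition implies that $G/B \to G/P_i$ is identified with the pull-back of $\overline{F}_i \to F_i$ over a dense open subset of $G/P_i$.

\begin{proposition}\label{prop:exists}
There exists a covering.
\end{proposition}

\begin{proof}
Fix a general point $b \in F$, and let $M := F_b(w_0)$. The general fibers of $M \dashrightarrow F_b(w_0 s_i)$ are identified by $e$ with $i$-lines of $F$; we call them the $i$-lines of $M$. Let $i^* := -w_0(i)$. On the $i^*$-line through $b$, choose a coordinate with pole at $b$. Composing it with the first step of type $i^*$, we obtain a rational function $q_i$ on $M$. By Lemma \ref{lem:projection}, $q_i$ is a coordinate on a general $i$-line of $M$. So there is a unique birational action $x_i$ of $\bG_a$ on $M$ which preserves the $i$-lines and satisfies
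\[ q_i(m \cdot x_i(t)) = q_i(m) + t. \]

Consider a pair $J = \{i,j\}$. A general fiber of $M \dashrightarrow F_b(w_0 w_J)$ is birational to a residue $R^J_a$. We identify the pointed variety $(R^J_a,o)$ with $\Fl_J$. We also identify its open Schubert cell with the group $U_J$ generated by the root subgroups $U_i,U_j$, via $v \mapsto v w_J o$. The $i$-lines then become the cosets $v U_{i''}$, where $i'' = -w_J(i)$. The first step of type $i''$ in the residue becomes the homomorphism $U_J \to U_{i''} \simeq \bG_a$ that kills the other root subgroups, with $o$ as the point at infinity. Since $w_0 s_i(j) < 0$, we may use the factorization (\ref{eqn:factor}) for this pair $J$. Together with Lemma \ref{lem:projection} for $u'$, it shows that $q_i$ is a non-constant affine function of that homomorphism.

Therefore, on this fiber, $x_i$ and $x_j$ are the right multiplications by the two simple root subgroups of $U_J$, suitably parameterized. So the following relations hold on $M$:
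\begin{equation}\label{eqn:lusztig}
\begin{aligned}
x_i(s)\, x_j(t) &= x_j(t)\, x_i(s) && \text{if } j \in i^{\perp}, \\
x_i(s)\, x_j(t)\, x_i(s') &= x_j\Big(\frac{ts'}{s+s'}\Big)\, x_i(s+s')\, x_j\Big(\frac{st}{s+s'}\Big) && \text{if $i,j$ are adjacent.}
\end{aligned}
\end{equation}
Indeed, they hold for elementary matrices, and are unchanged by rescaling the parameters.

Choose isomorphisms $y_i : \bG_a \to U_{-i}$. These also satisfy (\ref{eqn:lusztig}). For a reduced word $(i_1,\ldots,i_n)$ of $w_0$, the map $(t_1,\ldots,t_n) \mapsto y_{i_1}(t_1) \cdots y_{i_n}(t_n) B$ is a chart of a Bott-Samelson resolution, and hence is birational from $\bA^n$ to $G/B$. Fix a general point $m \in M$, and set
\[ \varphi(y_{i_1}(t_1) \cdots y_{i_n}(t_n) B) := e(m \cdot x_{i_1}(t_1) \cdots x_{i_n}(t_n)). \]
By (\ref{eqn:lusztig}), this rational map is independent of the reduced word.

Using a word that ends with $i$, we see that $\varphi$ takes a general $i$-line birationally to an $i$-line. So the closure of its image is a union of $i$-lines for each $i$. It contains the general point $e(m)$ of $F$, and hence $\varphi$ is dominant by Lemma \ref{lem:dominant}.

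Finally, use a word that ends with one for $w_J$, where $J$ is a pair. The above description of $x_i, x_j$ shows that on a general fiber of $G/B \to G/P_J$, the map $\varphi$ is an isomorphism to a residue, followed by $\nu$. (A rescaling of both simple root subgroups is induced by an element of the adjoint torus.) By the last condition in (C2), $\varphi$ commutes with braid moves.
\end{proof}

Coverings may be inseparable. So we need an infinitesimal form of their uniqueness.

\begin{proposition}\label{prop:unique}
Let $\varphi,\varphi'$ be coverings. Then there is a dense open subset $\Omega \subset G/B$ with the following property. For any Artin algebra $A$ and any $a,a' \in \Omega(A)$ such that $\varphi(a) = \varphi'(a')$, there is a unique $g \in G(A)$ such that $ga = a'$ and $\varphi' \circ g = \varphi$.
\end{proposition}

\begin{proof}
Choose $\Omega$ such that both maps are defined on $\Omega$, and identify $G/B \to G/P_i$ with the pull-back of $\overline{F}_i$ over the image of $\Omega$, for all $i$. Let $\bi$ be a reduced word for $w_0$. Then each map yields an open immersion of the variety $\Omega(\bi)$ of galleries in $\Omega$ into $\Omega \times_F F(\bi)$. Commutation with braid moves holds on a dense open subset of $\Omega(\bi)$. Shrinking $\Omega$, we may assume that this subset meets every fiber of the origin map.

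Let $b := \varphi(a)$. The $A$-schemes $\Omega_a(\bi)$ and $\Omega_{a'}(\bi)$ are now open subschemes of $F_b(\bi)$, and both contain the constant gallery. They have end maps $\varepsilon, \varepsilon'$ to $(G/B)_A$, which are isomorphisms on dense open subschemes. Let $\sigma := \varepsilon' \circ \varepsilon^{-1}$; then $\varphi' \circ \sigma = \varphi$. As $\varphi$ and $\varphi'$ commute with braid moves, $\sigma$ is independent of $\bi$. Taking a word that ends with $i$, we see that $\sigma$ satisfies the assumption of Lemma \ref{lem:liouville} for $i$. Thus, $\sigma = g \in G(A)$. The equality $\varepsilon' = g \circ \varepsilon$ holds wherever both sides are defined, since $F_b(\bi)$ is irreducible and smooth over $A$. At the constant gallery, it reads $a' = ga$.

For the uniqueness, let $g \in G(A)$ fix $a$ and satisfy $\varphi \circ g = \varphi$. Then $g$ acts on the galleries with origin $a$, and this action commutes with the open immersion in $F_b(\bi)$. So it is trivial. Taking ends, we get $g = 1$.
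\end{proof}

\section{Structure of modelled families}
\label{sec:structure}

\subsection{The flag bundle}
\label{subsec:bundle}

We return to a family $\cK$ on $X$ which is modelled on $Y$. We say that $\cK$ is \emph{connecting} if every rational function on $X$ which is constant on general members of $\cK$ is constant.

This holds when $X$ has Picard number one. Indeed, a general member is free, and hence avoids any given closed subset of codimension $2$ (see \cite[II.3.7]{Kollar}). Given a non-constant function, such a curve meets its divisor of zeros, which is ample, at a point outside the poles; and it is not contained in that divisor.

By \S \ref{subsec:flag} and \S \ref{subsec:planes}, the flag bundle of $\cU^0$ has two descriptions:
\[ F_0 := \cB(\cU^0/X^0) \simeq \cU^0 \times_{\cK^0} \cB(\cV/\cK^0). \]
Monodromy may permute the simple roots, so we pass to a finite cover. The group $\Delta := \Aut(Z)/\Aut^0(Z)$ consists of the automorphisms of the Dynkin diagram of $G$ that fix $\alpha$; also, $\Aut(Y) = G \rtimes \Delta$. The isomorphisms $Z \simeq \cU_x$ modulo $\Aut^0(Z)$ form a $\Delta$-torsor over $X^0$. Let $X'$ be a connected component of this torsor, with Galois group $\Theta$.

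Such an isomorphism is determined by the labelling that it induces on the components of $\cV_C$ and the simple roots of $\Aut^0(\cV_C)$, for any $C \in \cU_x$. All possible labellings form a finite \'etale cover of $\cK^0$, and the fibers of $\cU^0 \to \cK^0$ are connected. Hence $\cU^0 \times_{X^0} X' \simeq \cU^0 \times_{\cK^0} \cK'$ for a finite \'etale cover $\cK' \to \cK^0$. We set
\[ F := F_0 \times_{X^0} X'. \]

\begin{proposition}\label{prop:chamber}
If $\cK$ is connecting, then $F$ satisfies {\rm (C1)--(C4)}. The group $\Theta$ preserves these data, and permutes their labels by elements of $\Delta$.
\end{proposition}

\begin{proof}
(C1) For $i \in I$, the $\Fl_I$-bundle $F \to X'$ yields a $\bP^1$-bundle $\pi_i$. Also, let $F_{\alpha} := \cB(\cV/\cK^0) \times_{\cK^0} \cK'$ and $\overline{F}_{\alpha} := \overline{\cU} \times_{\cK^0} F_{\alpha}$. So the $\alpha$-lines are copies of the curves $C^0$.

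(C2) Let $a \in F$ lie over the pointed curve $(C,x)$. For $J \subset I$, the residue is the copy of $\Fl_J$ through $a$ in the fiber of $F \to X'$. For $J = \{\alpha,\gamma\}$ with $\gamma \in \alpha^{\perp}$, it is the product of $C$ with the $\gamma$-line through $a$ in $\cB(\cV_C)$.

Now let $J = \{\alpha,\beta\}$ with $\beta \in N$. Then $a$ defines a line of type $\beta$ in $\cU_x$, and hence a plane $\Pi$ with a flag $(x,C)$. We take for $R^J_a$ the variety of flags $(y,C')$ in $\Pi$, and for $R^{J,0}_a$ the open subset where $y \in \Pi^0$. The point $a$ also defines an element of $\cB(\cW_C)$, and a point of $\cK'$ over $C$. The former is carried canonically to $\cB(\cW_{C'})$ by Proposition \ref{prop:flat}. The latter is carried canonically to a point over $C'$, since $\Pi^*$ is simply connected. These data define $\nu(y,C') \in F$. Locally, they are obtained by transport through an auxiliary line, so that $\nu$ is a morphism in all the variables. By construction, $\nu$ takes $\alpha$-lines isomorphically to $\alpha$-lines. It does the same for $\beta$-lines, in view of their description in \S \ref{subsec:flag}. Replacing $a$ with $\nu(y,C')$ gives back the same plane and the same map.

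(C3) Let $\vert J \vert = 3$, let $a$ be general, and let $\Lambda$ be the closure of $e(F_a(w_J))$. We have to show that $\dim(\Lambda) \geq \dim(\Fl_J)$. Braid moves preserve $\Lambda$, and each $j \in J$ ends a reduced word for $w_J$. So $\Lambda$ is a union of $j$-lines for each $j \in J$. This settles the case where $\alpha \notin J$.

Otherwise, let $J' := J \setminus \{\alpha\}$. Then $\Lambda$ is a union of copies of $\Fl_{J'}$, contracted by the map to $X$. Let $\Lambda_X$ be the closure of its image in $X$, and $x$ a general point of $\Lambda_X$. One of these copies maps onto a subvariety $\Sigma \subset \cU_x$, all of whose curves lie in $\Lambda_X$. Thus, $T_x \Lambda_X$ contains the span of $\tau_x(\Sigma)$. Now $P_J/P_{J'}$ is $\bP^1$, $\bP^2$, $\bP^3$ or a quadric of dimension $4$. Accordingly, $\Sigma$ is a point, a line, a plane or a quadric surface. In each case, we get $\dim(\Lambda_X) \geq \dim(P_J/P_{J'})$, as desired.

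(C4) A function as in (C4) descends to $X'$. The elementary symmetric functions of its conjugates under $\Theta$ are functions on $X$ which are constant on general members of $\cK$. So they are constant.
\end{proof}

\subsection{The recognition theorem}
\label{subsec:main}

\begin{theorem}\label{thm:quotient}
Let $X$ be a smooth projective variety, with a connecting family $\cK$ modelled on $Y$. Then there exist a dominant rational map $f : Y \dashrightarrow X$ and a closed subgroup scheme $\Gamma \subset \Aut(Y)$ such that:
\begin{enumerate}
\item[{\rm (i)}] $f$ is defined along a general line, and maps it birationally to a general member of $\cK$.
\item[{\rm (ii)}] $f$ restricts to a $\Gamma$-torsor from a dense $\Gamma$-stable open subset of $Y$ to an open subset of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:exists} and \ref{prop:chamber}, there is a covering $\varphi : G/B \dashrightarrow F$. Its composition with $F \to X'$ is constant on general $i$-lines for all $i \in I$, and hence factors through $Y$. This defines $f$. A general line of $Y$ avoids the indeterminacy locus of $f$, and is the image of a general $\alpha$-line. This proves (i).

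Let $\varphi_0 : G/B \dashrightarrow F_0$ be the map induced by $\varphi$. By Lemma \ref{lem:liouville}, $\varphi_0$ takes the geometric generic fiber of $G/B \to Y$ isomorphically to a fiber of $F_0 \to X^0$. So we have
\begin{equation}\label{eqn:cartesian}
(G/B) \vert_{Y^0} \simeq Y^0 \times_{X^0} F_0
\end{equation}
for a dense open subset $Y^0 \subset Y$, on which we may assume that $f$ is flat.

The group $\Aut(Y)$ acts on $G/B$. Let $\Gamma$ be the subgroup functor of those $h$ such that $\varphi_0 \circ h = \varphi_0$. This is a closed subgroup scheme: if $\varphi_0$ is given by sections $s_1,\ldots,s_n$ of a line bundle, then the condition reads $s_i \otimes h^* s_j = s_j \otimes h^* s_i$ for all $i,j$.

For $\theta \in \Theta$, let $\dot\theta \in \Delta$ permute the types of lines as $\theta$ does. Then $\varphi_{\theta} := \theta^{-1} \circ \varphi \circ \dot\theta$ is a covering. Choose a $\Delta$-stable dense open subset $\Omega$ which satisfies Proposition \ref{prop:unique} for all the pairs $(\varphi,\varphi_{\theta})$, and shrink $Y^0$ so that it lies in the image of $\Omega$. Let $A$ be an Artin algebra, and let $y,y' \in Y^0(A)$ satisfy $f(y) = f(y')$. We claim that $y' = hy$ for a unique $h \in \Gamma(A)$.

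By (\ref{eqn:cartesian}), we may lift $y,y'$ to $a,a' \in \Omega(A)$ such that $\varphi_0(a) = \varphi_0(a')$. Then $\varphi(a') = \theta \varphi(a)$ for some $\theta \in \Theta$, that is, $\varphi_{\theta}(\dot\theta^{-1} a') = \varphi(a)$. Proposition \ref{prop:unique} yields $g \in G(A)$ such that $h := \dot\theta g$ satisfies $ha = a'$ and $\varphi \circ h = \theta \circ \varphi$. So $h \in \Gamma(A)$ and $hy = y'$.

Next, let $h \in \Gamma(A)$ fix $y$. Then $h$ fixes $a$ by (\ref{eqn:cartesian}). The maps $\varphi \circ h$ and $\varphi$ are lifts of $\varphi_0$ to an \'etale cover, and agree at $a$; so they are equal. In particular, $h$ preserves the types of lines, i.e., $h \in G(A)$. Thus, $h = 1$ by Proposition \ref{prop:unique}. This proves the claim.

The claim says that the morphism
\[ \{ (h,y) \in \Gamma \times Y^0 ~\vert~ hy \in Y^0 \} \longrightarrow Y^0 \times_X Y^0, \quad (h,y) \longmapsto (y,hy) \]
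is bijective on points with values in any Artin algebra. So it is an isomorphism. Now (ii) holds for the union of the translates of $Y^0$ by $\Gamma(k)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a simply-laced simple group over an algebraically closed field of any characteristic, and $Y = G/P$, where $P$ is a reduced maximal parabolic subgroup. Let $X$ be a smooth projective variety of Picard number one, with a family of rational curves $\cK$ modelled on $Y$.
\begin{enumerate}
\item[{\rm (i)}] There exist a closed subgroup scheme $\Gamma \subset \Aut(Y)$, acting freely on a dense open subset, and a $\Gamma$-linearized ample line bundle $\cO_Y(d)$ such that
\[ X \simeq \Proj \bigoplus_{m \geq 0} H^0(Y,\cO_Y(dm))^{\Gamma}. \]
\item[{\rm (ii)}] We have $\dim(X) \leq \dim(Y)$. If equality holds, then there is an isomorphism $X \simeq Y$ which identifies $\cK$ with the family of lines.
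\end{enumerate}
\end{theorem}

\begin{proof}
(i) The family $\cK$ is connecting, so that Theorem \ref{thm:quotient} applies. Let $\cL$ be an ample line bundle on $X$. The domain of $f$ is stable under $\Gamma$, and its complement has codimension at least $2$. Hence $f^* \cL$ extends to a $\Gamma$-linearized line bundle $\cO_Y(d)$, where $d > 0$. We obtain injective maps
\[ H^0(X,\cL^m) \longrightarrow H^0(Y,\cO_Y(dm))^{\Gamma}. \]
Conversely, a non-zero invariant section $s$ descends to a rational section $s'$ of $\cL^m$. Suppose that $s'$ has a pole along a prime divisor. This divisor is ample, so it meets a general $C \in \cK$, at points which lie on no other component of the divisor of $s'$. Then $s' \vert_C$ has a pole. But it is the restriction of $s$ to a general line, a contradiction. So the above maps are bijective.

(ii) We have $\dim(X) = \dim(Y) - \dim(\Gamma)$. Assume that $\Gamma$ is finite. Then the section ring of $\cO_Y(d)$ is integral over its subring of invariants (see \cite[\S 12]{Mumford}). By (i), it follows that $f$ is a finite morphism. It is flat, since $X$ and $Y$ are smooth. It may be inseparable, so we argue with Chern classes instead of a ramification divisor.

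By Lemma \ref{lem:standard}, both $-K_Y$ and $-f^* K_X$ have degree $r+2$ on lines. Thus, $K_Y = f^* K_X$. Let $\cE := f_* \cO_Y$, a vector bundle of rank $\delta := \deg(f)$. The Grothendieck-Riemann-Roch theorem gives
\[ 2 c_1(\cE) = - f_*(K_Y - f^* K_X) = 0 \]
in the rational Chow ring of $X$. The morphism $\Gamma \times Y \to Y \times_X Y$ of finite flat schemes over $Y$ is generically an isomorphism. It corresponds to a map $f^* \cE \to \cO(\Gamma) \otimes \cO_Y$ of vector bundles of rank $\delta$. Its determinant is a non-zero section of a line bundle of degree $0$, and hence vanishes nowhere. So $f^* \cE$ is trivial. As $f^*$ is injective on rational Chow groups, the Chern character of $\cE$ equals $\delta$. By the Riemann-Roch theorem again, we get
\[ 1 = \chi(Y,\cO_Y) = \chi(X,\cE) = \delta \, \chi(X,\cO_X). \]
Therefore, $\delta = 1$ and $f$ is an isomorphism.
\end{proof}

\subsection{Examples}
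\label{subsec:examples}

We finally show that $\Gamma$ may be non-trivial in Theorem \ref{thm:main}. Let $k = \bC$, let $E$ be a vector space of dimension $2$, and $\Gamma := {\rm PGL}(E)$. For a vector space $V$, consider the action of $\Gamma$ on the subspaces $U \subset E \otimes V$ of dimension $5$. By the Hilbert-Mumford criterion, $U$ is stable if $\dim(U \cap (e \otimes V)) \leq 2$ for all non-zero $e \in E$, and is unstable otherwise. The stabilizer of $U$ is connected, since the endomorphisms of $E$ that preserve $U$ form an algebra. So $\Gamma$ acts freely on the stable locus.

\begin{example}\label{ex:orthogonal}
Let $V$ be symplectic of dimension $8$, so that $E \otimes V$ is an orthogonal space. Let $Y$ be the variety of its isotropic subspaces of dimension $5$. Then $\dim(Y) = 40$ and $Z = \bP^4 \times \bQ^4 \subset \bP^{29}$, where $\bQ^4$ is the smooth quadric of dimension $4$. The unstable locus has dimension at most $1 + 15 + 13 = 29$. So the geometric invariant theory quotient $X$ is a Fano manifold of dimension $37$ and Picard number one. The lines through a point of $Y$ sweep out a variety of dimension $9$. As $29 + 9 < 40$, all the lines through a general point $U$ consist of stable points.

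We have $T_x X = T_U Y/\mathfrak{sl}(E)$ and $D = \Hom(U,U^{\perp}/U)$. An element $\xi \in \mathfrak{sl}(E)$ lies in $D$ if and only if $\xi U \subset U^{\perp}$. A general $U$ meets each $e \otimes V$ trivially. So any basis of $E$ gives two injective projections of $U$ to $V$, with images $U_1,U_2$. If $\xi \neq 0$ lies in $D$, then in a suitable basis, either $U_2$ is isotropic (for $\xi$ nilpotent), or $U_1 \perp U_2$ (for $\xi$ semi-simple). Both are impossible, since $5 + 5 > 8$. Hence $D \to T_x X$ is injective.

It follows that the pull-back of $T_X$ to a line through $U$ is $\cO(2) \oplus \cO(1)^8 \oplus \cO^{28}$. So these lines map birationally to free curves. By a dimension count, their images form a whole minimal family on $X$, with variety of minimal rational tangents $\bP^4 \times \bQ^4 \subset \bP^{29} \subset \bP^{36}$.
\end{example}

\begin{example}
Let $\dim(V) = 10$, and let $Y$ be the Grassmannian of all the $U$. Then $\dim(Y) = 75$, $Z = \bP^4 \times \bP^{14}$, and the quotient $X$ is a moduli space of Kronecker modules, of dimension $72$. The unstable locus has dimension at most $52$, and $52 + 19 < 75$. So the lines through a general point $U$ again consist of stable points. For such $U$, the map $U \otimes E^* \to V$ is bijective. Hence every non-zero element of $\mathfrak{sl}(E)$ defines a map of rank $5$ in $D = \Hom(U, (E \otimes V)/U)$. Thus, the projection $D \to T_x X$ is admissible without being injective. As above, $X$ carries a family modelled on $Y$.
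\end{example}

\end{document}
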